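# A Lê–Greuel formula for arbitrary holomorphic maps on singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zach computed the stratified Milnor numbers of a map with an isolated singularity on a singular germ. His formulas use generic coordinates, generic linear forms and direct images from Nash modifications. We prove a Lê–Greuel formula for every holomorphic map germ on every reduced analytic germ. Its terms are non-negative integers read from the Hilbert series of a canonical ring, one for each stratum, and they also bound the Betti numbers of the Milnor fibre. For isolated singularities we obtain Zach's numbers without choices or depth hypotheses, and we determine exactly when they vanish. We also answer a question of Morgado and Seade.

## 1. Introduction

Let $(X,0)\subset(\mathbb C^n,0)$ be a reduced analytic germ, Whitney stratified by connected strata $V^\alpha$. Write $Y_\alpha=\overline{V^\alpha}$, $d_\alpha=\dim V^\alpha$, and $\mathcal L_\alpha$ for the complex link of $V^\alpha$ in $X$. Let $f:(\mathbb C^n,0)\to(\mathbb C^k,0)$ be holomorphic. Call $f$ *isolated* if, at each point of $X\cap f^{-1}(0)\setminus\{0\}$ near $0$, its restriction to the stratum is a submersion.

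### 1.1 Known results

For $X=\mathbb C^n$ and $f$ isolated, Lê [Lê] and Greuel [Gr] express the Milnor number as an alternating sum of colengths, after a generic change of coordinates in $\mathbb C^k$. The closest extensions are the following.

* **Singular $X$, isolated $f$.** Zach [Z] extends Tibăr's bouquet theorem [Ti] and obtains a Milnor number $\mu(\alpha;f)$ for each stratum. His main result, [Z, Theorem 4.1], expresses it through $2k$ Euler characteristics of direct images from the Nash modification of $Y_\alpha$. It uses generic coordinates and $k$ generic linear forms. His version without linear forms concerns only a weighted sum over the strata, and assumes that every $Y_\alpha$ has maximal rectified homological depth.
* **Smooth $X$, isolated $f$.** Morgado and Seade [MS], building on [CCMS], remove the generic choices by using the associated Buchsbaum–Rim multiplicities of one module.
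* **One or two functions.** Massey [Ma1, Ma2] treats one function with arbitrary singularities. Formulas for suitable pairs of functions on a singular space are given in [DG, LNS].
* **Thom-type conditions.** Liao [Li] gives Euler characteristic formulas for maps without blow-up in codimension zero. Fernandes and Takeuchi [FT] use Verdier specialization and Milnor fibres of complete intersections under a directional Thom condition.

Theorems A and B(a) below impose no condition on $X$, $f$ or $k$. The map need not be isolated or flat, and need not have a Milnor fibration.

### 1.2 The general formula

For $0\le m\le k$, let $A_m\subset\mathbb C^k$ be a general affine subspace of codimension $m$. With $\mathbb B_\varepsilon$ the open ball, put
$$M_m=\mathbb B_\varepsilon\cap f^{-1}(sA_m),\qquad 0<|s|\ll\varepsilon\ll1,\qquad M_f=X\cap M_k .$$
For $m\geq 1$, the set $X\cap M_m$ is the Milnor fibre of a single function on $X\cap f^{-1}(\operatorname{span}A_m)$, so it is always defined. If $f$ has a Milnor fibration off a hypersurface of $\mathbb C^k$, as it does when it is isolated, then $M_f$ is its fibre.

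Let $(Y,0)\subset(\mathbb C^n,0)$ be reduced of pure dimension $d$. Let $\mathfrak c\subset\mathbb C\{x\}[\xi_1,\dots,\xi_n]$ be the ideal of its conormal space $T_Y^*$. Set
$$R=\mathbb C\{x\}[\xi,y_1,\dots,y_k]/(\mathfrak c),\qquad \eta_i=\xi_i-\sum_j y_j\frac{\partial f_j}{\partial x_i},$$
$$J=(f_1,\dots,f_k,\eta_1,\dots,\eta_n),\qquad \mathfrak n=(x,\xi,y),\qquad G=\operatorname{gr}_{\mathfrak n}\operatorname{gr}_J R .$$
The ring $G$ is trigraded: $G_{p,q,r}$ is the part of degree $r$ in $(\xi,y)$ of
$$(\mathfrak n^pJ^q+J^{q+1})/(\mathfrak n^{p+1}J^q+J^{q+1}).$$
Its definition involves no generic choice.

Let $\Sigma$ be the analytic set of $x\in Y\cap f^{-1}(0)$ such that $(x,y\,df(x))\in T_Y^*$ for some $y\ne0$. Write $\chi(M,\mathrm{Eu}_Y)$ for the Euler characteristic of $M$ weighted by the local Euler obstruction of $Y$.

**Theorem A.** *Let $Y$ and $f$ be arbitrary.*

*(a) There are unique integers $\lambda_{ij}=\lambda_{ij}(Y,f)\ge0$ such that, for all $a,b,c>0$,*
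$$\lim_{\tau\to0^+}\tau^{n+k}\sum_{p,q,r}\dim G_{p,q,r}\,e^{-\tau(ap+bq+cr)}
=\sum_{i=0}^n\sum_{j=0}^k\frac{\lambda_{ij}}{a^i(b+c)^{n-i}\,b^j(a+c)^{k-j}}. \tag{1}$$

*(b) For $0\le m\le k$,*
$$\chi(M_m,\mathrm{Eu}_Y)=\sum_i\sum_{j\ge m}(-1)^{d-i-j}\lambda_{ij}.$$

*(c) If $j<k$ and $i>\dim\Sigma$, then $\lambda_{ij}=0$.*

Since $1_X=\sum_\alpha(1-\chi(\mathcal L_\alpha))\mathrm{Eu}_{Y_\alpha}$, the cases $m=0$ and $m=k$ give the general Lê–Greuel formula
$$1-\chi(M_f)=\sum_\alpha\bigl(1-\chi(\mathcal L_\alpha)\bigr)\sum_i\sum_{j<k}(-1)^{d_\alpha-i-j}\lambda_{ij}(Y_\alpha,f).$$

The formula refines to Morse inequalities. Fix a field $\mathbb F$ and let $\widetilde P(Z)=\sum_q\tilde b_q(Z)t^q$ be the reduced Poincaré polynomial, with $\widetilde P(\emptyset)=t^{-1}$. Write $P\succeq Q$ if $P-Q\in(1+t)\,\mathbb N[t^{\pm1}]$.

**Theorem B.** *(a) For arbitrary $X$ and $f$,*
$$\sum_\alpha\widetilde P(\mathcal L_\alpha)\sum_i\sum_{j<k}\lambda_{ij}(Y_\alpha,f)\,t^{d_\alpha-i-j}\ \succeq\ \widetilde P(M_f).$$

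*(b) Suppose that $\mathbb F_X[N]$ is perverse, for example that $X$ is a complete intersection of dimension $N$. Suppose also that $\dim (X\cap f^{-1}(0))\le N-k+1$. Then the numbers*
$$\ell_i=\sum_\alpha\tilde b_{N-d_\alpha-1}(\mathcal L_\alpha)\sum_{j<k}(-1)^{k-1-j}\lambda_{ij}(Y_\alpha,f)$$
*are non-negative, and $\sum_i\ell_i\,t^{N-k-i}\succeq\widetilde P(M_f)$. Equality holds if $f$ is isolated.*

### 1.3 Isolated singularities

Let $\gamma_j(Y)$ be the multiplicity at $0$ of the general $j$-dimensional polar variety of $Y$. Thus $\gamma_d(Y)$ is the multiplicity of $Y$, and $\gamma_0(Y)=0$ if $d>0$.

Let $\nu$ be the Nash modification of $Y$. For $g=(g_1,\dots,g_{j+1})$, Zach's homological index is
$$h(g)=\chi\Bigl(R\nu_*\bigl(\mathcal Kosz(\nu^*(g_1,\dots,g_j))\otimes\mathcal ENC(\nu^*(dg_1,\dots,dg_{j+1}))\bigr)_0\Bigr).$$
Put $f_{\le j}=(f_1,\dots,f_j)$ and $\mu(\alpha;f_{\le0})=0$.

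**Theorem C.** *Let $f$ be isolated, and let $Y=Y_\alpha$ have dimension $d\ge k$. Then*
$$\mu(\alpha;f)=\sum_{j=0}^{k-1}(-1)^{k-1-j}\bigl(\lambda_{0j}(Y,f)-\gamma_j(Y)\bigr). \tag{2}$$
*Whenever $f_{\le j}$ and $f_{\le j+1}$ are isolated,*
$$\mu(\alpha;f_{\le j})+\mu(\alpha;f_{\le j+1})=h(f_{\le j+1})-\gamma_j(Y). \tag{3}$$
*In general coordinates on $\mathbb C^k$, one has $h(f_{\le j+1})=\lambda_{0j}(Y,f)$ for all $j<k$.*

So the formula without linear forms holds stratum by stratum, with no depth hypothesis. The signs and the terms $\gamma_j$ differ from the third formula printed in [Z, Theorem 4.1]. Both changes are needed. In [Z, Example 5.2] one has $\lambda_{00}=0$, $\lambda_{01}=6$, $\gamma_1=2$ and $\mu=4$.

Call a linear map $L:\mathbb C^n\to\mathbb C^k$ *degenerate for $Y$* if there are points $0\neq x_m\in Y_{\rm reg}$ tending to $0$ such that
$$\lim\mathbb Cx_m\subset\ker L\qquad\text{and}\qquad L\bigl(\lim T_{x_m}Y\bigr)\ne\mathbb C^k .$$

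**Theorem D.** *In the situation of Theorem C, $\mu(\alpha;f)=0$ if and only if $df(0)$ is nondegenerate for $Y_\alpha$.*

The case $k=1$ is known; see (T6) below. Related criteria for generic linear sections of special classes of singularities appear in [Te, Ga, BCR].

**Sources of the method.** Double associated graded rings come from Achilles and Manaresi [AM]. For $Y=\mathbb C^n$, the ideal $J$ is the Jacobian ideal of the Cayley function $\sum y_jf_j$, used in [CCMS, MS]. Deriving Morse inequalities from iterated nearby and vanishing cycles is Massey's idea [Ma1]. Our proof uses Sabbah's specialization theorem to identify the cycle of $G$ with a characteristic cycle. We then degenerate this cycle while preserving both the Hilbert series and the Milnor fibre data.

## 2. Results used

Put $\mathrm{Eu}^\vee_W=(-1)^{\dim W}\mathrm{Eu}_W$. The map $CC(\mathrm{Eu}_W^\vee)=[T_W^*]$ identifies constructible functions with conic Lagrangian cycles. The cycle of a constructible complex is that of its stalkwise Euler characteristic. General references are [KS, Sc].

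**(T1)** Nearby cycles $\psi_g$ commute with proper direct image. They also commute with restriction to a submanifold transverse to a Whitney stratification adapted to the complex, or function, and to $g^{-1}(0)$ [Sc, §4.3]. The shifted functors ${}^p\psi_g$ and ${}^p\varphi_g$ are perverse t-exact, and there is a distinguished triangle
$${}^p\varphi_gK\to K|_{g=0}\to{}^p\psi_gK[1]\to .$$

**(T2)** In coordinates $(z,w)$, the Verdier specialization along $\{w=0\}$ is $\mathrm{Sp}_wK=\psi_s(K(z,sw))$. It is t-exact, its values are conic in $w$, and $(\mathrm{Sp}_wK)|_{w=0}=K|_{w=0}$ [Ve]. By [Sa, §4] (see also [Gi]), $CC(\mathrm{Sp}_w\phi)$ is the limit, as $s\to0$, of the images of $CC(\phi)$ under
$$(z,w;\zeta,\omega)\mapsto(z,w/s;\zeta,s\omega).$$

**(T3)** For a pure-dimensional germ $W$, a general affine subspace $A$ of codimension $m$, and $0<|s|\ll\varepsilon\ll1$,
$$\chi(\mathbb B_\varepsilon\cap sA,\mathrm{Eu}_W^\vee)=\sum_{j\ge m}(-1)^j\gamma_j(W).$$
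See [LT, Ma1]. If $W$ is a cone, the left side equals $\chi(A,\mathrm{Eu}^\vee_W)$.

**(T4)** Let $Q$ be an algebraically constructible perverse sheaf on $\mathbb C^k$. For a general affine flag $A_0\supset\dots\supset A_k$, one has $H^q(A_j,A_{j+1};Q)=0$ for $q\ne-j$. This is Beilinson's lemma; see [dCM, §5].

**(T5)** The multiplicity of $T^*_{Y_\alpha}$ in $CC({}^p\mathcal H^r\mathbb F_X)$ is $\tilde b_{r-d_\alpha-1}(\mathcal L_\alpha)$. This expresses the t-exactness of shifted normal Morse data [KS, §10.3].

**(T6)** Let $Z$ have pure dimension $e\ge1$. Let $u$ be a function with an isolated stratified singularity on $Z$, with Milnor fibre $M_u$. The number of Morse points on $Z_{\rm reg}$ of a Morsification of $u$ is
$$(-1)^e\bigl(\mathrm{Eu}_Z(0)-\chi(M_u,\mathrm{Eu}_Z)\bigr).$$
It is also the local intersection number of $T_Z^*$ with the graph of $du$ [BMPS, STV]. Hence it vanishes exactly when $(0,du(0))\notin T^*_Z$.

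## 3. Proof of Theorem A

Let $U$ be a small neighbourhood of $0\in\mathbb C^n$. Let $\iota:U\to U\times\mathbb C^k$ be the graph embedding of $f$, and write $(x,v)$ for the coordinates on the target.

**Lemma 1.** *For a constructible function $\phi$ on $U$ and general $A_m$,*
$$\chi(M_m,\phi)=\chi(\{0\}\times A_m,\ \mathrm{Sp}_v\iota_*\phi).$$
*For a constructible complex $K$ and general $A_k=\{v\}$, the stalk of $\mathrm{Sp}_v\iota_*K$ at $(0,v)$ is $R\Gamma(M_k,K)$.*

*Proof.* Define a constructible function $\tilde\phi$ on $U\times\mathbb P^k\times\mathbb C$ as follows. Put $\tilde\phi(x,v,s)=\phi(x)$ if $v\in\mathbb C^k$, $s\ne0$ and $f(x)=sv$, and put $\tilde\phi=0$ elsewhere. On $U\times\mathbb C^k$ we have $\psi_s\tilde\phi=\mathrm{Sp}_v\iota_*\phi$.

Choose a Whitney stratification adapted to $\tilde\phi$, to $\{s=0\}$ and to $\{0\}\times\mathbb P^k\times\{0\}$. The last set consists of finitely many algebraic strata, and a general $\overline{A_m}$ is transverse to them in $\mathbb P^k$. Hence, near this set, $U\times\overline{A_m}\times\mathbb C$ is transverse to the stratification.

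Restrict to this submanifold and push forward to $U\times\mathbb C$. By (T1),
$$\chi(M_m,\phi)=\chi(\{0\}\times\overline{A_m},\ \psi_s\tilde\phi).$$
For $m=k$ there are no points at infinity, and the same argument proves the statement for complexes.

It remains to show that $\psi_s\tilde\phi$ vanishes at the points at infinity over $x=0$. Use homogeneous coordinates $[v_0:\dots:v_k]$ and, say, the chart $v_1=1$. There $\tilde\phi$ is supported on the graph $s=v_0f_1(x)$. On this graph, for $s\ne0$, it equals
$$\theta=\phi(x)\cdot 1_{\{f_1\ne0,\ v_i=f_i/f_1\ (i\ge2)\}},$$
which does not depend on $v_0$. We must show that $\psi_{v_0f_1}\theta=0$ where $v_0=f_1=0$.

By resolution of singularities in the variables other than $v_0$, the function $\theta$ is locally an integer combination of functions $\pi_*1_Z$. Here $\pi$ is proper, $Z$ is smooth, and $f_1\circ\pi$ is locally zero or a monomial. Over the points in question, $v_0\cdot(f_1\circ\pi)$ is zero or a monomial in at least two variables. Its Milnor fibre therefore has Euler characteristic $0$. Proper push-forward finishes the proof. ∎

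Define, on functions and on complexes,
$$\mathrm S=\mathrm{Sp}_{x_n}\circ\cdots\circ\mathrm{Sp}_{x_1}\circ\mathrm{Sp}_x\circ\mathrm{Sp}_v\circ\iota_* .$$
By (T2), $\mathrm S$ and $\mathrm{Sp}_v\iota_*$ have the same restriction to $\{x=0\}$. So Lemma 1 also holds for $\mathrm S$.

**Step 1: the cycle of $G$.** The conormal space of $\iota(Y)$ is
$$\{(x,v;\eta,y):\ v=f(x),\ \eta=\xi-y\,df(x),\ (x,\xi)\in T^*_Y\}.$$
Its coordinate ring is $R$, and $J=(v,\eta)$.

On a conic cycle, the map in (T2) for $\mathrm{Sp}_v$ has the same effect as $(x,v;\eta,y)\mapsto(x,v/s;\eta/s,y)$. The limit is the cycle of the normal cone along $\{v=\eta=0\}$, that is, the cycle of $\operatorname{gr}_JR$.

Likewise, the map for $\mathrm{Sp}_x$ may be replaced by $(x,v;\eta,y)\mapsto(x/s,v;\eta,y/s)$. This specializes to the normal cone along $\{x=y=0\}$. Now $\mathfrak n$ and $(x,y)$ agree modulo $J$. Moreover, specialization sends the cycle of a pure-dimensional scheme to the cycle of its normal cone [Fu, §5.2]. Therefore $G$ has pure dimension $n+k$ and
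$$[\operatorname{Spec}G]=CC(\mathrm{Sp}_x\mathrm{Sp}_v\iota_*\mathrm{Eu}^\vee_Y).$$

The ring $G$ is a quotient of $\mathbb C[x,v,\eta,y]$. In (1), the variables $x,v,\eta,y$ have weights $a,\ b,\ b+c,\ a+c$ respectively.

**Step 2: degeneration.** By (T2), each $\mathrm{Sp}_{x_i}$ replaces this cycle by its limit under a diagonal one-parameter group. The corresponding flat limit of schemes is given by an initial ideal, so the trigraded Hilbert series does not change.

All these groups commute with each other and with the gradings. The final cycle is therefore effective, conic Lagrangian, and invariant under the scalings of each $x_i$ and of $v$. Its components are conormal spaces of irreducible invariant subvarieties. Such a subvariety has the form $\mathbb C^I\times W$, where $I\subset\{1,\dots,n\}$ and $W\subset\mathbb C^k$ is an irreducible cone. Thus
$$\mathrm S\,\mathrm{Eu}_Y^\vee=\sum_{I,W}m_{I,W}\,(-1)^{|I|}\,1_{\mathbb C^I}\boxtimes\mathrm{Eu}^\vee_W,\qquad m_{I,W}\in\mathbb N. \tag{4}$$

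**Step 3: proof of (a).** Take a graded prime filtration. It shows that the limit in (1) is additive over the $(n+k)$-dimensional components, counted with multiplicity. Degree shifts and modules of smaller dimension do not affect the limit.

The linear space $T^*_{\mathbb C^I}$ contributes the factor $a^{-|I|}(b+c)^{|I|-n}$. The bihomogeneous variety $T^*_W\subset\mathbb C^k\times\mathbb C^k$ contributes $\sum_j\delta_j\,b^{-j}(a+c)^{j-k}$, where the $\delta_j$ are its multidegrees [MiS, Ch. 8].

The number $\delta_j$ counts the points of $T^*_W$ satisfying $j$ general affine equations in $v$ and $k-j$ in $y$. This is the degree of the $j$-dimensional polar variety of the cone $W$, so $\delta_j=\gamma_j(W)$. Hence (1) holds with
$$\lambda_{ij}=\sum_{|I|=i}\sum_Wm_{I,W}\,\gamma_j(W)\ \ge0. \tag{5}$$
The coefficients are unique because $(b+c)/a$ and $(a+c)/b$ are algebraically independent.

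**Step 4: proof of (b).** Restrict (4) to $x=0$, and apply Lemma 1 and (T3):
$$\chi(M_m,\mathrm{Eu}^\vee_Y)=\sum_{I,W}m_{I,W}(-1)^{|I|}\sum_{j\ge m}(-1)^j\gamma_j(W).$$
By (5), this is (b).

**Step 5: proof of (c).** Each component of the cycle of $\operatorname{gr}_JR$ either lies in $\{y=0\}$ or projects into $\Sigma$. The later degenerations preserve $\{y=0\}$, and they do not increase the dimension of the projection to $x$-space. So every term of (4) has $W=\mathbb C^k$ or $|I|\le\dim\Sigma$. Since $\gamma_j(\mathbb C^k)=0$ for $j<k$, (5) gives (c). ∎

## 4. Proof of Theorem B

An *iterated extension* of given complexes is a complex built from them by finitely many distinguished triangles. For complexes of vector spaces, the long exact sequences show that the sum of the Poincaré polynomials of the pieces is $\succeq$ that of the extension.

Fix a flag $A_\bullet$ that is general for the finitely many complexes below. Consider the triangulated functor
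$$F(K)=R\Gamma\bigl(A_0,A_k;\ (\mathrm SK)|_{x=0}\bigr).$$
The global cohomology of a conic complex on $\mathbb C^k$ is its stalk at the origin. So, by Lemma 1, for $K=\mathbb F_X$ the restriction from $A_0$ to $A_k$ is a map $\mathbb F\to R\Gamma(M_f,\mathbb F)$. Comparison with the constant sheaf on $U\times\mathbb C^k$ shows that this map is the unit. Hence
$$H^qF(\mathbb F_X)=\widetilde H^{q-1}(M_f;\mathbb F). \tag{6}$$

**Proof of (a).** Let $P$ be perverse, with $CC(P)=\sum c_\alpha[T^*_{Y_\alpha}]$. For $I\subset\{1,\dots,n\}$ and $i=1,\dots,n$ in turn, apply to $\mathrm SP$ the functor ${}^p\psi_{x_i}$ if $i\in I$, and ${}^p\varphi_{x_i}$ if $i\notin I$. The result $Q_I$ is a perverse sheaf on $\mathbb C^k$. It is conic, hence algebraically constructible. By (T1), $(\mathrm SP)|_{x=0}$ is an iterated extension of the $Q_I[|I|]$.

On $\mathbb C$, the functor ${}^p\psi$ sends the functions $-1_{\mathbb C}$ and $1_{\{0\}}$ to $1$ and $0$. The functor ${}^p\varphi$ sends them to $0$ and $1$. So (4), with coefficients $m^\alpha_{I,W}$ for $Y_\alpha$, gives
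$$CC(Q_I)=\sum_{\alpha,W}c_\alpha m^\alpha_{I,W}[T^*_W].$$
By (T4) and (T3), $R\Gamma(A_j,A_{j+1};Q_I)$ is concentrated in degree $-j$ and has dimension
$$c_{I,j}=\sum_{\alpha,W}c_\alpha m^\alpha_{I,W}\gamma_j(W).$$
By (5), $F(P)$ is therefore an iterated extension of vector spaces. Those indexed by $|I|=i$ and $j<k$ lie in degree $-i-j$ and have total dimension $\sum_\alpha c_\alpha\lambda_{ij}(Y_\alpha,f)$.

Finally, $\mathbb F_X$ is an iterated extension of the ${}^p\mathcal H^r(\mathbb F_X)[-r]$. Now (T5) and (6) give (a).

**Proof of (b).** Take $P=\mathbb F_X[N]$ and put $X_0=X\cap f^{-1}(0)$.

For a complex conic in $v$, the cohomology over $V\times\{|v|<\delta\}$ equals the cohomology over $V\times\{0\}$ [KS, §3.7]. On such complexes, restriction to $v=0$ therefore commutes with nearby cycles, vanishing cycles and specializations in the other variables. It follows that the stalk $(Q_I)_0$ is obtained by applying t-exact functors to
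$$(\mathrm{Sp}_v\iota_*P)|_{v=0}=\mathbb F_{X_0}[N].$$
By the dimension hypothesis, this complex has perverse degrees $\le1-k$. So $R\Gamma(A_0,Q_I)=(Q_I)_0$ lies in degrees $\le1-k$.

The general stalk of $Q_I$ lies in degree $-k$. Hence $R\Gamma(A_0,A_k;Q_I)$ lies in degrees $\le1-k$. The flag shows that it also lies in degrees $\ge1-k$. It is thus concentrated in degree $1-k$, and its dimension is $\sum_{j<k}(-1)^{k-1-j}c_{I,j}$.

Summing over $|I|=i$ gives $\ell_i\ge0$. These pieces contribute to $F(P)$ in degree $1-k-i$, which by (6) is degree $N-k-i$ for $M_f$. This proves the inequality.

If $f$ is isolated, Whitney's condition (a) gives $\Sigma\subset\{0\}$ for every $Y_\alpha$. Then only $\ell_0$ can be nonzero, which forces equality. ∎

## 5. Proof of Theorem C

In this section and the next, $Y$ may be any Whitney stratified germ of pure dimension $d$, with $\{0\}$ a stratum. We use that Euler obstructions are preserved by transverse slicing.

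An isolated map $g$ is a stratified fibration off its discriminant. Write $\langle g\rangle$ for the $\mathrm{Eu}_Y$-weighted Euler characteristic of its Milnor fibre. If $g$ has $m\le d$ components, set
$$\mu(Y;g)=(-1)^{d-m}\bigl(\langle g\rangle-\langle l\rangle\bigr), \tag{7}$$
where $l$ is a general linear map to $\mathbb C^m$.

We first compare (7) with Zach's definition [Z, Theorem 2.6 and Corollary 2.11]. He chooses general coordinates on $\mathbb C^k$ and general linear forms $l_1,\dots,l_k$, and considers
$$Z_j=Y\cap\{f_1=\dots=f_{j-1}=l_{j+1}=\dots=l_k=0\}.$$
These germs have pure dimension $d-k+1$ and are cut out transversally off $0$. The function $f_j$ has an isolated singularity on $Z_j$, and $(0,l_j)\notin T^*_{Z_j}$. His number is $\sum_j n_j$, where $n_j$ counts the Morse points on the regular part of $Z_j$ of a Morsification of $f_j$.

Put $g^{(j)}=(f_1,\dots,f_j,l_{j+1},\dots,l_k)$. The Milnor fibres of $f_j$ and $l_j$ on $Z_j$ are regular fibres of $g^{(j)}$ and $g^{(j-1)}$. Applying (T6) to both functions gives
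$$n_j=(-1)^{d-k}\bigl(\langle g^{(j)}\rangle-\langle g^{(j-1)}\rangle\bigr).$$
The sum telescopes, so
$$\mu(Y;f)=\sum_jn_j\ge0,\qquad \mu(Y_\alpha;f)=\mu(\alpha;f). \tag{8}$$

Since $\Sigma\subset\{0\}$, Theorem A and (T3) give
$$\mathrm{Eu}_Y(0)-\langle f\rangle=\sum_{j<k}(-1)^{d-j}\lambda_{0j},\qquad
\mathrm{Eu}_Y(0)-\langle l\rangle=\sum_{j<k}(-1)^{d-j}\gamma_j(Y).$$
Subtracting proves (2).

Next let $g=(g',u)$ have $j+1$ components, with $g$ and $g'$ both isolated. Work in $Y\cap\mathbb B_\varepsilon\cap g^{-1}(\Delta'\times\Delta)$, where $\Delta$ is a small disc and $\Delta'$ a much smaller ball. Let $E$ be a general fibre of $g'$ there.

By [Z, Theorem 3.3 and its proof], $h(g)$ counts the Morse points on $E_{\rm reg}$ of a Morsification of $u|_E$. The map $u:E\to\Delta$ is a stratified submersion, also along the boundary sphere, except at finitely many points $p$. Let $M_p$ be its local Milnor fibre at $p$. Applying (T6) at these points and integrating over $\Delta$ with respect to Euler characteristic gives
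$$h(g)=(-1)^{d-j}\sum_p\bigl(\mathrm{Eu}_E(p)-\chi(M_p,\mathrm{Eu}_E)\bigr)
=(-1)^{d-j}\bigl(\langle g'\rangle-\langle g\rangle\bigr).$$
Together with (7) and (T3), this proves (3).

In general coordinates, all $f_{\le j}$ are isolated [Z, Lemma 2.10], and $\langle f_{\le j}\rangle=\chi(M_j,\mathrm{Eu}_Y)$. Theorem A then gives $h(f_{\le j+1})=\lambda_{0j}$. ∎

## 6. Proof of Theorem D

Let $\mathcal N$ be the limit of $T_Y^*$ under $(x,\xi)\mapsto(x/s,\xi)$ as $s\to0$. By (T2), it is an algebraic Lagrangian variety, conic in $x$ and in $\xi$ separately. Hence $\xi(x)$, $\xi\,dx$ and $x\,d\xi$ vanish on $\mathcal N$ and on its subvarieties.

A linear map $L$ is degenerate exactly when there are $u\ne0$ and $y\ne0$ with
$$Lu=0,\qquad (u,yL)\in\mathcal N .$$
In particular, nondegeneracy is a Zariski open condition.

**Lemma 2.** *Let $L$ be nondegenerate. Then so are the composite of $L$ with a general projection $\mathbb C^k\to\mathbb C^{k-1}$, and the map $(L,l_0)$ for a general linear form $l_0$.*

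*Proof.* On the set $\{(u,y):y\ne0,\ (u,yL)\in\mathcal N\}$ we have $y\cdot d(Lu)=0$. So the map $(u,y)\mapsto Lu$ is not dominant. Its image is a cone; choose $v\neq 0$ outside it. A pair $(u,y)$ showing that $L\bmod\mathbb Cv$ is degenerate would then satisfy $Lu=0$. This contradicts the nondegeneracy of $L$.

On the set $\{(u,\xi,y):u\ne0,\ Lu=0,\ (u,\xi)\in\mathcal N\}$ we have $u\cdot d(\xi-yL)=0$. So the map $(u,\xi,y)\mapsto\xi-yL$ is not dominant. Choose $l_0$ outside its image. In a covector $yL+a\,l_0$ showing that $(L,l_0)$ is degenerate, we must then have $a=0$. This again contradicts the nondegeneracy of $L$. ∎

By induction from $k=0$, general linear maps are nondegenerate.

For $g=(g',g_{j+1})$, let $D(g)$ be the set of $x\in Y$ such that $g'(x)=0$ and $(x,y\,dg(x))\in T_Y^*$ for some $y\ne0$. The complex defining $h(g)$ is exact off $D(g)$. We use conservation of number [GG], [Z, §3.4]: if $D(g)\subset\{0\}$, then for a small deformation $\tilde g$,
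$$h(g)=\sum_{p\in D(\tilde g)}h_p(\tilde g), \tag{9}$$
where $h_p$ is the index at $p$.

**Nondegenerate implies $\mu=0$.** Let $L=df(0)$ be nondegenerate. A prime will denote omission of the last component. By Lemma 2 we may choose coordinates so that $f'$ is isolated and $L'$ is nondegenerate.

Let $l$ be a general linear map. Put $f_t=(1-t)f+tl$, with linear part $L_t$. The set $\Omega\subset\mathbb C$ on which $L_t$ and $L'_t$ are both nondegenerate is cofinite and contains $0$ and $1$.

We claim that $D(f_t)\subset\{0\}$ in a ball whose radius is locally uniform in $t\in\Omega$. Otherwise there are $t_m\to t\in\Omega$ and points $0\ne x_m\in D(f_{t_m})$ tending to $0$, with associated unit covectors $y_m$. Pass to a subsequence such that $x_m/|x_m|\to u$ and $y_m\to y$. Then
$$L_t'u=0,\qquad (u,yL_t)\in\mathcal N,\qquad\text{and hence}\qquad yL_tu=0 .$$
If $y_k=0$, then $L_t'$ is degenerate. If $y_k\neq0$, then $L_tu=0$ and $L_t$ is degenerate. Both are impossible, which proves the claim.

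By (9), $h(f_t)$ is constant on the connected set $\Omega$. By (3),
$$\mu(Y;f)+\mu(Y;f')=\mu(Y;l)+\mu(Y;l')=0 .$$
Both terms on the left are non-negative by (8), so $\mu(Y;f)=0$.

**$\mu=0$ implies nondegenerate.** Suppose first that $d=k$. Then (7) says that the degree of $f|_Y$ equals the multiplicity of $Y$. By Rees's theorem, $(f)$ is a reduction of the maximal ideal of $\mathcal O_{Y,0}$. So $\ker df(0)$ meets the tangent cone only in $0$, and $df(0)$ is nondegenerate.

Now let $d>k$. By (8), every $n_j$ vanishes. By (T6), neither $df_j(0)$ nor $l_j$ lies in the fibre of $T^*_{Z_j}$ over $0$. Both forms are therefore nondegenerate for $Z_j$.

Let $l_0$ be a general linear form. The maps $(f_j,l_0)$ and $(l_j,l_0)$ are isolated on $Z_j$, and their linear parts are nondegenerate by Lemma 2. Since $\dim Z_j\ge2$, the implication already proved applies to both. It gives
$$\langle g^{(j)},l_0\rangle=\langle g^{(j-1)},l_0\rangle\qquad(1\le j\le k).$$
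Thus $\mu(Y;(f,l_0))=0$, and (3) yields
$$h(f,l_0)=\gamma_k(Y). \tag{10}$$

Suppose that $df(0)$ is degenerate. Then there are $y\ne0$ and $(x_m,\xi_m)\in T^*_Y$, with $0\ne x_m\in Y_{\rm reg}$ and $x_m\to0$, such that
$$x_m/|x_m|\to u\in\ker df(0),\qquad \zeta_m:=\xi_m-y\,df(x_m)\to0 .$$
We may assume $l_0(u)\ne0$. Choose $w\in\mathbb C^k$ with $y\cdot w=1$, and define linear maps
$$L_m(x)=\zeta_m(x)\,w-\frac{l_0(x)}{l_0(x_m)}\bigl(f(x_m)+\zeta_m(x_m)\,w\bigr).$$
Since $f(x_m)=o(|x_m|)$, we have $L_m\to0$. Moreover,
$$(f+L_m)(x_m)=0,\qquad y\,d(f+L_m)(x_m)\in\xi_m+\mathbb C\,l_0 .$$
So $x_m\in D(\tilde g)$ for $\tilde g=(f+L_m,l_0)$.

The stratified critical set of $(f,l_0)$ meets $f^{-1}(0)$ only in $0$. Hence, for large $m$, the corresponding intersection for $\tilde g$ is finite. This has three consequences for the terms of (9).

* Every term is non-negative, by [Z, Theorem 3.3].
* The term at $0$ is at least $\gamma_k(Y)$, by (3) and (8).
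* The term at the smooth point $x_m$ is the colength of a proper ideal [Z, Remark 4.2], so it is positive.

Thus $h(f,l_0)>\gamma_k(Y)$, which contradicts (10). ∎

## 7. Two applications

### 7.1 Buchsbaum–Rim multiplicities

Assume $\Sigma\subset\{0\}$. The associated Buchsbaum–Rim multiplicities $e^r$ of the degree-one part of $J$ are defined by writing the part of degree $n+k-1$ of the Hilbert polynomial of $\dim(R/J^p)_{p+q}$ as
$$\sum_re^r\,\frac{p^{n+k-1-r}\,q^r}{(n+k-1-r)!\,r!}.$$
For $Y=\mathbb C^n$ these are the numbers used in [MS].

**Corollary E.** *For $0\le r<k$,*
$$e^r=\sum_j\binom{k-1-r}{j}\lambda_{0j}.$$
*In particular, let $Y=\mathbb C^n$, let $f$ define an isolated complete intersection singularity, and let $\mu_j$ be the Milnor number of $j$ general linear combinations of the $f_i$. Then*
$$e^r=\sum_{j\ge1}\binom{k-r}{j}\mu_j .$$

Binomial inversion gives the main theorem of [MS], namely $\mu_k=\sum_r(-1)^r\binom kre^r$. The case $r=k-1$ gives $e^{k-1}=\mu_1$. This answers the question in [MS, Remark 3.6] affirmatively.

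*Proof.* Continue Step 2 of §3 with $\mathrm{Sp}_{v_1},\dots,\mathrm{Sp}_{v_k}$. The support becomes a union of coordinate spaces $T^*_{\mathbb C^I\times\mathbb C^K}$. By uniqueness in (1), those with $|I|=i$ and $|K|=j$ have total multiplicity $\lambda_{ij}$.

Pass to a monomial initial ideal. This changes neither the cycle nor the Hilbert series. Filter the resulting ring by shifted coordinate rings of coordinate subspaces.

The dimension of $(R/J^p)_{p+q}$ is the total dimension of the pieces of $G$ with $J$-degree $<p$ and $(\xi,y)$-degree $p+q$. Up to bounded shifts, we therefore count monomials with
$$\deg_v+\deg_\eta<p,\qquad \deg_\eta+\deg_y=p+q .$$
Subspaces with no $y$-variable contribute nothing for large $q$. The others have no $x$-variable, by Theorem A(c). Among these, subspaces of dimension $<n+k$ contribute terms of lower order. A component with $|K|=j<k$ contributes asymptotically
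$$\int_0^p\frac{(p-s)^{n-1}}{(n-1)!}\,\frac{s^j}{j!}\,\frac{(s+q)^{k-1-j}}{(k-1-j)!}\,ds
=\sum_{r=0}^{k-1}\binom{k-1-r}{j}\frac{p^{n+k-1-r}\,q^r}{(n+k-1-r)!\,r!}.$$
This proves the first formula. For $Y=\mathbb C^n$, Theorem A gives $\lambda_{0j}=\mu_j+\mu_{j+1}$ for $j<k$, with $\mu_0=0$. The second formula follows. ∎

### 7.2 A determinantal example

Let $Y$ be the variety of $2\times3$ matrices of rank $\le1$, and let
$$f=(x_{11}-x_{22}^p,\ x_{23}-x_{12}^q),\qquad p,q\ge2 .$$
In [Z, Example 5.3] the direct image complex has terms of rank in the millions, and the value of $\mu$ is taken from Tjurina's work. Formula (2) can be evaluated by hand.

The space $T^*_Y$ consists of the pairs $(x,\xi)$ of matrices of rank $\le1$ with $x\xi^{T}=0$ and $x^T\xi=0$. It is smooth where $\xi\ne0$. Modulo $J$,
$$\xi=\begin{pmatrix}y_1&-qy_2x_{12}^{q-1}&0\\0&-py_1x_{22}^{p-1}&y_2\end{pmatrix}.$$
Over $x=0$ this forces $y_1y_2=0$.

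In the chart $y_1=1$, the rank condition gives $y_2=0$ and $x_{22}^{p-1}=0$. The first row and column of $x$ then vanish, and $f_2=0$ gives $x_{23}=0$. So the quotient by $J$ is $\mathbb C[x_{22}]/(x_{22}^{p-1})$. This is a complete intersection in a regular local ring, so the Samuel multiplicity of $J$ is $p-1$. In the chart $y_2=1$ the same argument gives $q-1$.

The components of $\operatorname{gr}_JR$ outside $\{y=0\}$ are conormal spaces lying over the two $y$-axes. Hence they are $T^*_{\{0\}\times W}$ for the two coordinate lines $W\subset\mathbb C^2$. They occur with the multiplicities just computed [Fu, §4.3]. Thus $\lambda_{00}=0$ and $\lambda_{01}=p+q-2$.

A general pencil of covectors contains no matrix of rank one, so $\gamma_1(Y)=0$. Formula (2) gives $\mu=p+q-2$, in agreement with [Z].

## References

* [AM] R. Achilles, M. Manaresi, *Multiplicities of a bigraded ring and intersection theory*, Math. Ann. 309 (1997).
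* [BCR] J.-P. Brasselet, N. Chachapoyas, M. A. S. Ruas, *Generic sections of essentially isolated determinantal singularities*, arXiv:1504.06518.
* [BMPS] J.-P. Brasselet, D. Massey, A. J. Parameswaran, J. Seade, *Euler obstruction and defects of functions on singular varieties*, J. London Math. Soc. 70 (2004).
* [CCMS] R. Callejas-Bedregal, F. Caraballo, M. F. Z. Morgado, J. Seade, *The Cayley–Bedregal reduction for Milnor and Hirzebruch–Milnor classes*, arXiv:2611.13267.
* [dCM] M. A. de Cataldo, L. Migliorini, *The perverse filtration and the Lefschetz hyperplane theorem*, Ann. of Math. 171 (2010).
* [DG] N. Dutertre, N. G. Grulha Jr., *Lê–Greuel type formula for the Euler obstruction and applications*, Adv. Math. 251 (2014).
* [FT] R. Fernandes, K. Takeuchi, *Euler obstructions and Verdier specializations*, arXiv:2609.01020.
* [Fu] W. Fulton, *Intersection Theory*, Springer, 1984.
* [Ga] T. Gaffney, *Auréoles and integral closure of modules*, Travaux en Cours 55, Hermann, 1997.
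* [GG] L. Giraldo, X. Gómez-Mont, *A law of conservation of number for local Euler characteristics*, Contemp. Math. 311 (2002).
* [Gi] V. Ginsburg, *Characteristic varieties and vanishing cycles*, Invent. Math. 84 (1986).
* [Gr] G.-M. Greuel, *Der Gauß-Manin-Zusammenhang isolierter Singularitäten von vollständigen Durchschnitten*, Math. Ann. 214 (1975).
* [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
* [Lê] Lê D. T., *Computation of the Milnor number of an isolated singularity of a complete intersection*, Funct. Anal. Appl. 8 (1974).
* [Li] X. Liao, *An approach to Lagrangian specialisation through MacPherson's graph construction*, arXiv:1808.09606; *Chern classes of vanishing cycles for maps having no blowups*, arXiv:2611.32080.
* [LNS] Lê D. T., J. J. Nuño-Ballesteros, J. Seade, *On the topology of complex map-germs and a general Lê–Greuel formula*, arXiv:2510.15825.
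* [LT] Lê D. T., B. Teissier, *Variétés polaires locales et classes de Chern des variétés singulières*, Ann. of Math. 114 (1981).
* [Ma1] D. Massey, *Numerical invariants of perverse sheaves*, Duke Math. J. 73 (1994).
* [Ma2] D. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. 1615, 1995.
* [MiS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
* [MS] M. F. Z. Morgado, J. Seade, *An algebraic formula for the Milnor number of an isolated complete intersection singularity*, arXiv:2612.00703.
* [Sa] C. Sabbah, *Quelques remarques sur la géométrie des espaces conormaux*, Astérisque 130 (1985).
* [Sc] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.
* [STV] J. Seade, M. Tibăr, A. Verjovsky, *Milnor numbers and Euler obstruction*, Bull. Braz. Math. Soc. 36 (2005).
* [Te] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque 7–8 (1973).
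* [Ti] M. Tibăr, *Bouquet decomposition of the Milnor fibre*, Topology 35 (1996).
* [Ve] J.-L. Verdier, *Spécialisation de faisceaux et monodromie modérée*, Astérisque 101–102 (1983).
* [Z] M. Zach, *Some Lê–Greuel type formulae on stratified spaces*, arXiv:2411.02682.
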